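\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\dal}{\square}
\newcommand{\R}{{\mathbf R}}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\left\langle #1 \right\rangle}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Fr}{{\mathcal F}_0}
\newcommand{\Ra}{{\mathcal R}}
\newcommand{\Ac}{{\mathcal A}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Convergence rate for the exterior wave equation]
{A short proof of the exponential convergence to a free wave
in an exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Katayama and Kubo:
in odd dimensions, a Dirichlet wave with smooth, compactly supported data
outside a non-trapping obstacle converges exponentially to a free wave
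whose data decay exponentially. We write the scattering data as one
Duhamel integral, and both bounds follow from one estimate of its
integrand. The same integral yields their pointwise asymptotics in terms
of the radiation field.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The subject of this paper is the large time behavior of the solution of
\begin{align}
\label{eq}
& \dal u:=(\pa_t^2-\Delta)u=0 && \text{in } (0,\infty)\times\Omega,\\
\label{dc}
& u=0 && \text{on } (0,\infty)\times\pa\Omega,\\
\label{id}
& (u,\pa_t u)|_{t=0}=\vec f=(f_0,f_1) && \text{in } \Omega.
\end{align}
Here $n\ge 3$ is odd, the obstacle ${\mathcal O}\subset\R^n$ is bounded,
open and smooth, and $\Omega=\R^n\setminus\overline{\mathcal O}$ is
connected. We put $U(t)\vec f=(u(t),\pa_t u(t))$, and denote by $U_0(t)$
the corresponding propagator on $\R^n$. The energy norm over an open set
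$Y$ is given by
$\|\vec f\|_{\Hi_D(Y)}^2=\|\nabla f_0\|_{L^2(Y)}^2+\|f_1\|_{L^2(Y)}^2$.

Scattering theory (see Lax--Phillips \cite{LP}) associates with $\vec f$
its scattering data $\vec f_+$, characterized by
\begin{equation}\label{scat}
\lim_{t\to\infty}\|U(t)\vec f-U_0(t)\vec f_+\|_{\Hi_D(\Omega)}=0.
\end{equation}
Katayama--Kubo \cite{KK} obtained an exponential rate in \eqref{scat},
together with the smoothness and the decay of $\vec f_+$. They applied
their results to the lifespan of semilinear waves in \cite{KK2}; for a
related study in two dimensions, see Ding--Hou--Yin \cite{DHY}. Our
purpose is to prove the two theorems of \cite{KK} in a simpler way.

To state them we need some notation. We write $\jb{x}=(1+|x|^2)^{1/2}$,
$B_r=\{|x|<r\}$, $\Omega_r=\Omega\cap B_r$, and
$$
\Hi^k=H^{k+1}\times H^k,\quad
\Hi^\infty=\bigcap_{k\ge 0}\Hi^k,\quad
{\mathcal W}^{k,\infty}=W^{k+1,\infty}\times W^{k,\infty}.
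$$
Let $X_a^\infty(\Omega)$ consist of those $\vec f\in\Hi^\infty(\Omega)$
which are supported in $\overline{\Omega_a}$ and satisfy the compatibility
conditions $\Delta^j f_0=\Delta^j f_1=0$ on $\pa\Omega$ for all $j\ge 0$.
All constants may depend on $n$ and ${\mathcal O}$, in addition to the
quantities indicated. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{KK}}]\label{main}
Let $n\ge 3$ be odd, let ${\mathcal O}\subset B_1$ be non-trapping, and
let $a>1$. For each $\vec f\in X_a^\infty(\Omega)$, exactly one
$\vec f_+\in\Hi^\infty(\R^n)$ satisfies \eqref{scat}. Furthermore, there
is $\mu=\mu(a)>0$ such that, for all integers $k\ge 0$ and all $t\ge 0$,
\begin{align}
\label{rate}
\bigl\|e^{\mu\jb{\cdot}}\bigl(U(t)\vec f-U_0(t)\vec f_+\bigr)
\bigr\|_{\Hi^k(\Omega)}
&\le Ce^{-\mu t}\|\vec f\|_{\Hi^k(\Omega)},\\
\label{data}
\bigl\|e^{2\mu\jb{\cdot}}\vec f_+\bigr\|_{{\mathcal W}^{k,\infty}(\R^n)}
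&\le C\|\vec f\|_{\Hi^{k+[n/2]+1}(\Omega)}
\end{align}
with $C=C(k,a)$.
\end{theorem}

The only earlier proof known to us is that of \cite{KK}, which builds on
arguments of Ikawa. There the solution is extended into the obstacle at a
late time and split into a free wave and a small perturbed wave, whose
compatibility conditions are checked by the Huygens principle. The
splitting is repeated infinitely often, with a time step depending on $k$,
and $\vec f_+$ is obtained as a series.

We use no extension operator and no iteration. We multiply $u$ by one fixed
cut-off function $\theta$ and put
\begin{equation}\label{formula}
\vec f_+=\int_0^\infty U_0(-\tau)\bigl(0,h(\tau)\bigr)\,d\tau,
\qquad h=\dal(\theta u).
\end{equation}
The source $h(\tau)$ is supported in a fixed ball, so it is
$O(e^{-\sigma\tau})$ by the decay of the local energy. Since waves travel
with speed one, the weight $e^{\lambda\jb{x}}$ costs only a factor
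$e^{\lambda\tau}$, and every $\lambda<\sigma$ is admissible. This gives
both \eqref{rate} and \eqref{data}; the details are in Section~\ref{S3}.
Apart from textbook facts, we quote only the classical decay of the local
energy in a fixed ball, on which \cite{KK} also relies.

We come to the pointwise behavior of $u$. Put $m=(n-1)/2$ and
$c_0=2^{-1}(2\pi)^{-m}$. For a pair $\vec g=(g_0,g_1)$ of Schwartz
functions, the Friedlander radiation field is
\begin{equation}\label{F0}
\Fr[\vec g](s,\omega)
=c_0(-\pa_s)^{m-1}\bigl(\Ra[g_1]-\pa_s\Ra[g_0]\bigr)(s,\omega)
\end{equation}
for $(s,\omega)\in\R\times S^{n-1}$, where
$\Ra[\varphi](s,\omega)=\int_{y\cdot\omega=s}\varphi(y)\,dS_y$ is the
Radon transform. By \eqref{data}, $\vec f_+$ is such a pair. We write
$x=r\omega$ with $r=|x|$, and set $\pa_0=\pa_t$, $\omega_0=-1$. Products
of the vector fields $\pa_0,\dots,\pa_n$ and $O_{ij}=x_i\pa_j-x_j\pa_i$
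are denoted by $\Gamma^\alpha$.

\begin{theorem}[{\cite[Theorem 1.2]{KK}}]\label{rad}
In the situation of Theorem~\ref{main}, for each $\alpha$ there is
$C=C(\alpha,a,\vec f)$ such that
\begin{align}\label{radest}
&\bigl|\Gamma^\alpha\bigl\{u(t,x)
 -r^{-m}\Fr[\vec f_+](r-t,\omega)\bigr\}\bigr|\\
&\quad+\sum_{j=0}^n\bigl|\Gamma^\alpha\bigl\{\pa_j u(t,x)
 -\omega_j r^{-m}(\pa_s\Fr[\vec f_+])(r-t,\omega)\bigr\}\bigr|
\nonumber\\
&\qquad\le C(1+t+r)^{-m-1}e^{-\mu|r-t|/2}\nonumber
\end{align}
whenever $r\ge t/2\ge 1$.
\end{theorem}

In \cite{KK} this is derived from an expansion of free waves with general
rapidly decreasing data, which requires a detailed comparison of integrals
over spheres and hyperplanes. We neither use nor reprove that expansion.
Because $h$ is supported in a fixed ball, it suffices to apply Taylor's
formula in $1/r$ to its retarded potential. This is done in
Section~\ref{S4}, and Theorem~\ref{rad} follows in Section~\ref{S5}.

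The individual devices are classical. Formula \eqref{formula} is an
instance of Cook's method \cite{Cook}, with the cut-off as an
identification operator in the sense of Kato \cite{Kato}. Cut-offs have
long been combined with local energy decay to reduce exterior problems to
$\R^n$; see Shibata--Tsutsumi \cite{ST} and Smith--Sogge \cite{SS}. The
expansion in $1/r$ goes back to Friedlander \cite{Fri} (see also
H\"ormander \cite[Section 6.2]{Hor}). What we add is the observation that
these devices give the full weighted estimates of \cite{KK} directly.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first list the standard facts to be used. If
$\vec f\in X_a^\infty(\Omega)$, then $u$ is smooth on
$[0,\infty)\times\overline\Omega$ and vanishes for $|x|\ge a+t$. The group
$U_0(t)$ preserves the energy norm over $\R^n$, and Plancherel's theorem
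gives
\begin{equation}\label{free}
\|U_0(t)\vec g\|_{\Hi^k(\R^n)}\le C(k)(1+|t|)\|\vec g\|_{\Hi^k(\R^n)},
\quad t\in\R.
\end{equation}
If $\supp\vec g\subset\overline{B_\rho}$, then $U_0(t)\vec g$ vanishes for
$|x|>|t|+\rho$ (finite speed of propagation) and for $|x|<|t|-\rho$ (the
Huygens principle). Finally, if $\lambda\ge 0$ and
$\supp\vec g\subset\overline{B_\rho}$, the Leibniz rule gives
\begin{equation}\label{weight}
\|e^{\lambda\jb{\cdot}}\vec g\|_{\Hi^k(Y)}
\le C(k,\lambda)\,e^{\lambda\rho}\|\vec g\|_{\Hi^k(Y)}.
\end{equation}

The non-trapping condition enters only through the following theorem (see
Melrose \cite{Mel}, and also Morawetz--Ralston--Strauss \cite{MRS}): {\it
if $n\ge 3$ is odd and ${\mathcal O}\subset B_1$ is non-trapping, then for
each $R>1$ there are $C,\sigma>0$ such that}
\begin{equation}\label{LED}
\|U(t)\vec f\|_{\Hi_D(\Omega_R)}\le Ce^{-\sigma t}\|\vec f\|_{\Hi_D(\Omega)},
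\quad \vec f\in X_R^\infty(\Omega),\ t\ge 0.
\end{equation}
Its higher order version is also well known. We include the proof to show
that the rate does not depend on the order.

\begin{lemma}\label{high}
Let $R$ and $\sigma$ be as in \eqref{LED}. For $1<\rho<R$ and $k\ge 0$ we
have
$$
\|U(t)\vec f\|_{\Hi^k(\Omega_\rho)}
\le C(k,\rho,R)\,e^{-\sigma t}\|\vec f\|_{\Hi^k(\Omega)},
\quad \vec f\in X_R^\infty(\Omega),\ t\ge 0.
$$
\end{lemma}

\begin{proof}
For $k=0$, combine \eqref{LED} with the Poincar\'e inequality on
$\Omega_R$, which applies by \eqref{dc}. (If ${\mathcal O}$ is empty, use
\eqref{free} and the Huygens principle.) For $\rho<\rho'<R$, elliptic
regularity for the Dirichlet problem gives
$$
\|u(t)\|_{H^{k+2}(\Omega_\rho)}\le
C\bigl(\|\Delta u(t)\|_{H^k(\Omega_{\rho'})}
+\|u(t)\|_{H^{k+1}(\Omega_{\rho'})}\bigr).
$$
Since $(\pa_t u,\Delta u)(t)=U(t)(f_1,\Delta f_0)$ and
$(f_1,\Delta f_0)\in X_R^\infty(\Omega)$, the estimate of order $k$ on
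$\Omega_{\rho'}$, applied to $\vec f$ and to $(f_1,\Delta f_0)$, implies
that of order $k+1$ on $\Omega_\rho$.
\end{proof}

From now on $\vec f\in X_a^\infty(\Omega)$, $b=a+2$, and
$\sigma=\sigma(a)$ is the rate in \eqref{LED} for $R=b+1$. Fix
$\zeta\in C^\infty(\R)$ with $\zeta=0$ near $(-\infty,1]$ and $\zeta=1$
near $[2,\infty)$, and set
$$
\theta(t,x)=\zeta(t)\zeta(|x|),\quad w=\theta u,\quad
\vec w=(w,\pa_t w),\quad h=\dal w.
$$
Extended by zero, $w$ and $h$ are smooth on $\R^{1+n}$ and vanish for
$t\le 1$.

\begin{lemma}\label{cut}
For $t\ge 0$, both $h(t)$ and $U(t)\vec f-\vec w(t)$ are supported in
$\overline{B_b}$, and for every $k\ge 0$
\begin{equation}\label{source}
\|h(t)\|_{H^k(\R^n)}+\|U(t)\vec f-\vec w(t)\|_{\Hi^k(\Omega)}
\le C(k,a)\,e^{-\sigma t}\|\vec f\|_{\Hi^k(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|x|>b$. Then $\theta=1$ if $t\ge 2$, and $u=0$ if $0\le t\le 2$. In
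either case $w=u$, which proves the assertion on the supports. As $\theta$
and its derivatives are bounded, \eqref{source} follows from
$$
u-w=(1-\theta)u,\qquad
h=2\,\pa_t\theta\,\pa_t u-2\,\nabla\theta\cdot\nabla u+(\dal\theta)u
$$
and Lemma~\ref{high} with $\rho=b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}\label{S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We start with uniqueness, by the usual density argument (as in \cite{KK}).
Let $\vec g\in\Hi^\infty(\R^n)$ be the difference of two data satisfying
\eqref{scat}, and let $\vec\varphi\in(C_0^\infty(\R^n))^2$. For large $t$
the Huygens principle gives $\supp U_0(t)\vec\varphi\subset\Omega$, whence
$$
\|\vec\varphi\|_{\Hi_D(\R^n)}=\|U_0(t)\vec\varphi\|_{\Hi_D(\Omega)}
\le\|U_0(t)\vec g\|_{\Hi_D(\Omega)}+\|\vec\varphi-\vec g\|_{\Hi_D(\R^n)}.
$$
Letting $t\to\infty$ and then $\vec\varphi\to\vec g$, we get
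$\|\vec g\|_{\Hi_D(\R^n)}=0$. Since $g_0\in L^2(\R^n)$, this means
$\vec g=0$.

For existence, let $0\le\lambda<\sigma$ and $t,\tau\ge 0$. By finite speed
of propagation, $U_0(-\tau)(0,h(t+\tau))$ is supported in
$\overline{B_{b+\tau}}$. Hence \eqref{weight}, \eqref{free} and
\eqref{source} give
\begin{align}\label{key}
&\bigl\|e^{\lambda\jb{\cdot}}U_0(-\tau)\bigl(0,h(t+\tau)\bigr)
\bigr\|_{\Hi^k(\R^n)}\\
&\qquad\le C(1+\tau)e^{-(\sigma-\lambda)\tau}e^{-\sigma t}
\|\vec f\|_{\Hi^k(\Omega)}\nonumber
\end{align}
with $C=C(k,a,\lambda)$. The right-hand side is integrable in $\tau$.
Therefore
$$
\vec v(t):=\int_0^\infty U_0(-\tau)\bigl(0,h(t+\tau)\bigr)\,d\tau
$$
converges absolutely in every $\Hi^k(\R^n)$, and
\begin{equation}\label{tail}
\|e^{\lambda\jb{\cdot}}\vec v(t)\|_{\Hi^k(\R^n)}
\le Ce^{-\sigma t}\|\vec f\|_{\Hi^k(\Omega)}.
\end{equation}
Define $\vec f_+=\vec v(0)\in\Hi^\infty(\R^n)$, which is \eqref{formula}.
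Then
$$
U_0(t)\vec f_+
=\Bigl(\int_0^t+\int_t^\infty\Bigr)U_0(t-\tau)\bigl(0,h(\tau)\bigr)\,d\tau
=\vec w(t)+\vec v(t)
$$
by Duhamel's formula, because $\dal w=h$ and $\vec w(0)=0$. Thus
$$
U(t)\vec f-U_0(t)\vec f_+=\bigl(U(t)\vec f-\vec w(t)\bigr)-\vec v(t)
\quad\text{in }\Omega.
$$
We apply Lemma~\ref{cut} and \eqref{weight} to the first term and
\eqref{tail} to the second, and obtain
\begin{equation}\label{strong}
\bigl\|e^{\lambda\jb{\cdot}}\bigl(U(t)\vec f-U_0(t)\vec f_+\bigr)
\bigr\|_{\Hi^k(\Omega)}\le Ce^{-\sigma t}\|\vec f\|_{\Hi^k(\Omega)}.
\end{equation}

Put $\mu=\sigma/3$. Then \eqref{strong} gives \eqref{scat} for $\lambda=0$
and \eqref{rate} for $\lambda=\mu$. The estimate \eqref{data} follows from
\eqref{tail} with $t=0$ and $\lambda=2\mu$, by the Sobolev embedding
$\Hi^{k+[n/2]+1}(\R^n)\subset{\mathcal W}^{k,\infty}(\R^n)$.
Theorem~\ref{main} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
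\section{The Radiation Field of a Localized Source}\label{S4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The rest of the paper is needed only for Theorem~\ref{rad}. By
Lemma~\ref{high}, the Sobolev embedding and $\pa_t^2u=\Delta u$, every
derivative of $u$ is $O(e^{-\sigma t})$ on $\Omega_b$. Since $h$ vanishes
for $t\le 1$ and for $|x|\ge b$, it follows that
\begin{equation}\label{point}
|\pa_{t,x}^\beta h(t,x)|\le C(\beta,a,\vec f)\,e^{-\sigma|t|},
\quad (t,x)\in\R^{1+n}.
\end{equation}
We shall show that the radiation field of $w$ is
\begin{equation}\label{G}
G(s,\omega)=c_0\int_{B_b}(\pa_t^{m-1}h)(y\cdot\omega-s,y)\,dy.
\end{equation}

\begin{proposition}\label{ret}
For each $\alpha$ there is $C=C(\alpha,a,\vec f)$ such that
\begin{align*}
\bigl|\Gamma^\alpha\{w-r^{-m}G(r-t,\omega)\}\bigr|
&\le Cr^{-m-1}e^{-\sigma|r-t|},\\
\bigl|\Gamma^\alpha\{\pa_j w-\omega_j r^{-m}(\pa_sG)(r-t,\omega)\}\bigr|
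&\le Cr^{-m-1}e^{-\sigma|r-t|}
\end{align*}
for $r\ge 2b$, $t\in\R$ and $0\le j\le n$.
\end{proposition}

\begin{proof}
As $w$ vanishes for $t\le 1$, we have $w=E*h$, where $E$ is the forward
fundamental solution of $\dal$. For $t>0$ it equals
$2^{-1}\pi^{-m}\delta^{(m-1)}(t^2-r^2)$ (see \cite[Section 6.2]{Hor}), so
that for $x\ne 0$
$$
E=c_0\Bigl(-\frac1r\pa_r\Bigr)^{m-1}\frac{\delta(t-r)}{r}
=\sum_{l=0}^{m-1}c_l\,r^{-m-l}\delta^{(m-1-l)}(t-r).
$$
Here $c_0$ is the constant in \eqref{F0}, and the values of the other
$c_l$ are irrelevant. Thus for $r\ge 2b$
\begin{equation}\label{pot}
w(t,x)=\sum_{l=0}^{m-1}c_l\int_{B_b}
\frac{(\pa_t^{m-1-l}h)(t-|x-y|,y)}{|x-y|^{m+l}}\,dy.
\end{equation}

We take $z=1/r$, $s=r-t$ and $\omega$ as coordinates, and put
$$
q=|\omega-zy|,\qquad p=\frac{2y\cdot\omega-z|y|^2}{1+q}.
$$
On the compact set where $0\le z\le 1/(2b)$, $\omega\in S^{n-1}$ and
$|y|\le b$ we have $q\ge 1/2$, so $p$ and $q$ are smooth there. Since
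$|x-y|=rq=r-p$, formula \eqref{pot} becomes $w=z^mV$ with
$$
V(z,s,\omega)=\sum_{l=0}^{m-1}c_l\,z^l\int_{B_b}
q^{-m-l}(\pa_t^{m-1-l}h)(p-s,y)\,dy.
$$
At $z=0$ we have $q=1$ and $p=y\cdot\omega$, and hence
$V(0,s,\omega)=G(s,\omega)$.

Let $o_{ij}=\omega_i\pa_{\omega_j}-\omega_j\pa_{\omega_i}$. Denote by
$\Ac$ the space of smooth functions on $[0,1/(2b)]\times\R\times S^{n-1}$
which are $O(e^{-\sigma|s|})$, together with each of their iterated
derivatives by $\pa_z$, $\pa_s$ and the $o_{ij}$. The functions $p$,
$q^{-1}$ and their derivatives are bounded, so \eqref{point} shows
$V\in\Ac$. Consequently $w\in z^m\Ac$, and
\begin{equation}\label{e1}
w-z^mG=z^{m+1}\int_0^1(\pa_zV)(\kappa z,s,\omega)\,d\kappa
\in z^{m+1}\Ac.
\end{equation}
In the new coordinates we have $\pa_0=\omega_0\pa_s$, $O_{ij}=o_{ij}$ and
$$
\pa_j=\omega_j\pa_s
-z\Bigl(\omega_j\,z\pa_z+\sum_{i=1}^n\omega_i\,o_{ji}\Bigr),
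\quad 1\le j\le n.
$$
Hence each $\Gamma^\alpha$ preserves $z^{m+1}\Ac$, and
$\pa_j-\omega_j\pa_s$ maps $z^m\Ac$ into $z^{m+1}\Ac$ for $0\le j\le n$.
In particular,
\begin{equation}\label{e2}
\pa_jw-\omega_jz^m\pa_sG
=(\pa_j-\omega_j\pa_s)w+\omega_j\pa_s(w-z^mG)\in z^{m+1}\Ac.
\end{equation}
The proposition follows on applying $\Gamma^\alpha$ to \eqref{e1} and
\eqref{e2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{rad}}\label{S5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first show that $G=\Fr[\vec f_+]$. Recall that
$\pa_s\Ra[\varphi]=\Ra[\omega\cdot\nabla\varphi]$ and
$\pa_s^2\Ra[\varphi]=\Ra[\Delta\varphi]$. Let
$\vec g\in(C_0^\infty(\R^n))^2$, and let $u_0(t)$ be the first component
of $U_0(t)\vec g$. By \eqref{F0},
$$
(\pa_t+\pa_s)\Fr[U_0(t)\vec g]
=c_0(-\pa_s)^{m-1}(\pa_t^2-\pa_s^2)\Ra[u_0(t)]=0.
$$
This gives the translation property of Lax--Phillips \cite{LP}, namely
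$$
\Fr[U_0(-\tau)\vec g](s,\omega)=\Fr[\vec g](s+\tau,\omega).
$$
By \eqref{key} with $t=0$, $\lambda=\mu$ and the Sobolev embedding, each
$x$-derivative of the integrand in \eqref{formula} is
$O(e^{-\mu(\tau+|x|)})$. We may therefore apply $\Fr$ under the integral
sign. Since $h(\tau)=0$ for $\tau\le 0$, Fubini's theorem yields
\begin{align*}
\Fr[\vec f_+](s,\omega)
&=c_0(-\pa_s)^{m-1}\int_{\R}\int_{y\cdot\omega=s+\tau}
 h(\tau,y)\,dS_y\,d\tau\\
&=c_0(-\pa_s)^{m-1}\int_{\R^n}h(y\cdot\omega-s,y)\,dy=G(s,\omega).
\end{align*}

Now let $r\ge t/2\ge 1$. If $r\ge 2b$, then $u=w$ near $(t,x)$ and
$1+t+r\le 4r$. Hence Proposition~\ref{ret} gives \eqref{radest}, even with
$e^{-\sigma|r-t|}$ in place of $e^{-\mu|r-t|/2}$. The remaining points
satisfy $1\le t/2\le r\le 2b$ and form a compact subset of
$(0,\infty)\times(\overline\Omega\setminus\{0\})$. There the left-hand
side of \eqref{radest} is bounded, because $u$ and $G$ are smooth, so the
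estimate holds after enlarging $C$. Theorem~\ref{rad} is proved. \qed

\end{document}
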